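# The projective bundle formula in derived algebraic cobordism: arbitrary bases and arbitrary fibers

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Annala's bivariant precobordism, and every quotient of it, satisfies the projective bundle formula over all quasi-compact quasi-separated derived schemes. We then replace projective space by an arbitrary smooth projective scheme $W$ with a linear action of $\mathrm{GL}_r$: the cobordism of the $W$-bundle associated with a vector bundle is the cobordism of the torus fixed locus of $W$. The main step is a Białynicki-Birula decomposition whose proof uses neither $\mathbb A^1$-invariance nor localization. We also prove the derived blowup formula, answering a question of Annala.

## 1. Introduction

The universal precobordism $\underline\Omega(X\to Y)$ is defined by explicit cycles and relations for every morphism of quasi-compact quasi-separated (qcqs) derived schemes [A1]. Its Chern classes, and its comparison with $K$-theory, rest on the projective bundle formula.

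That formula was proved for trivial bundles by Annala and Yokura [AY], and in the quasi-projective setting by Annala [A2]. The main theorem of [A1] establishes it when $X$ is Noetherian, of finite Krull dimension, and has an ample line bundle. In [A3] an ample family is allowed instead, but the Noetherian hypotheses remain and $\underline\Omega$ is replaced by a modified theory. The spectrum $\mathrm{MGL}$ of [AHI] satisfies the formula on all qcqs derived schemes, but it is compared there with the geometric theory only rationally, and only for quasi-projective schemes.

We remove all hypotheses on the base, and allow general fibers. An action on a projective $X$-scheme is called *linear* if some relatively ample line bundle is equivariant. We write $\mathbb B^\bullet(X)=\mathbb B(X\xrightarrow{\mathrm{Id}}X)$.

**Theorem A.** *Let $X\to Y$ be a morphism of qcqs derived schemes, and let $\mathbb B$ be a bivariant quotient of $\underline\Omega$.*

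1. *For every vector bundle $E$ of rank $r$ on $X$, with projective bundle $\pi:\mathbb P(E)\to X$, the map*
$$\big(e(\mathcal O(1))^i\bullet\theta(\pi)\bullet-\big)_i:\ \bigoplus_{i=0}^{r-1}\mathbb B(X\to Y)\longrightarrow\mathbb B(\mathbb P(E)\to Y)$$
*is an isomorphism.*

2. *Let $H$ be a finite product of groups $\mathrm{GL}_r$, $\mathrm{SL}_r$, $\mathrm{Sp}_{2r}$, with diagonal torus $T$. Let $W$ be a smooth projective $X$-scheme with a linear $H$-action, and let $W_{\mathcal H}=\mathcal H\times^HW$ be its twist by an $H$-torsor $\mathcal H$ on $X$. Then there is an invertible correspondence over $X$ between $W^T$ and $W_{\mathcal H}$. It induces additive isomorphisms*
$$\mathbb B(W^T\to Y)\cong\mathbb B(W_{\mathcal H}\to Y),\qquad \mathbb B^\bullet(W^T)\cong\mathbb B^\bullet(W_{\mathcal H}).$$

For $W=\mathbb P^{r-1}_X$, the fixed locus is $r$ copies of $X$, and (2) is the decomposition in (1). Part (2) also applies to smooth projective toric bundles, and to the Hilbert schemes of points of a $\mathbb P^2$-bundle. The fixed points need not be isolated. Neither smoothness nor the restriction on $H$ can simply be dropped (Remark 6.2).

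For $H=\mathbb G_m$ and the trivial torsor, (2) is a Białynicki-Birula decomposition [BB]. Such decompositions are known for Chow motives [Ka, Bro] and for $\mathbb A^1$-invariant oriented theories over a field [NZ]. Those proofs use homotopy invariance and localization, which fail for $\underline\Omega$ over general bases.

Instead we move the diagonal by the flow, an idea found in [Bri, HL, D]. The difficulty is that the closure of the graph of the flow need not be quasi-smooth. We replace it by a derived scheme of broken orbits, built from a toric family related to the quotients of [KSZ].

Our second result answers Problem 8 of [A1, §9.1] affirmatively. Its analogue in $K$-theory is due to Khan [Kh].

**Theorem B.** *Let $X\to Y$ and $\mathbb B$ be as above. Let $\tilde X$ be the derived blowup of a derived regular embedding $Z\hookrightarrow X$ of positive virtual codimension, with exceptional divisor $D$. Then pushforwards and pullbacks give split exact sequences*
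$$0\to\mathbb B(D\to Y)\to\mathbb B(Z\to Y)\oplus\mathbb B(\tilde X\to Y)\to\mathbb B(X\to Y)\to0,$$
$$0\to\mathbb B^\bullet(X)\to\mathbb B^\bullet(Z)\oplus\mathbb B^\bullet(\tilde X)\to\mathbb B^\bullet(D)\to0.$$

Both theorems follow from identities between cycles that are projective over $X$. They therefore also hold for the $S$-cobordism $\Omega_S^*$ of [A1].

### Contents of the paper

Section 2 introduces correspondences. In Section 3 we show that finitely many derived blowups give any qcqs derived scheme an ample family of line bundles. Section 4 deduces Theorem A(1). Section 5 proves the Białynicki-Birula decomposition, and Section 6 deduces Theorem A(2). Theorem B is proved in Section 7.

Schemes are derived and qcqs, and fiber products and vanishing loci are derived. The classical truncation of $X$ is $X_{\mathrm{cl}}$. As in [A1], $\mathbb P(E)$ classifies line subbundles.

## 2. Cobordism correspondences

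This preliminary section collects the results we quote and sets up the category in which the proofs take place.

### 2.1 Recollections

The group $\underline\Omega(X\to Y)$ is generated by projective morphisms $V\to X$ such that $V\to Y$ is formally quasi-smooth. Disjoint union is addition, and one imposes the double point relations
$$[V_0]=[D_1]+[D_2]-[\mathbb P_{D_1\cap D_2}(\mathcal O(D_1)\oplus\mathcal O)].$$
Here $V\to\mathbb P^1\times X$ is projective, $V\to\mathbb P^1\times Y$ is formally quasi-smooth, and $V_\infty=D_1+D_2$.

This is a commutative, additive bivariant theory with a stable orientation $\theta$. In particular the rings $\underline\Omega^*(X)=\underline\Omega(X\to X)$ have pushforwards $f_!$ along projective quasi-smooth morphisms, satisfying base change and the projection formula.

We use the following results of [A1, §§4.1.3–4.1.5]. The first three hold with no hypothesis on $X$.

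* **(Ω1)** The Euler class $e(E)$ is the class of the vanishing locus of any section of $E$. It is multiplicative in exact sequences.
* **(Ω2)** For a derived regular embedding $i:Z\hookrightarrow X$, one has $1=[\mathrm{Bl}_ZX\to X]+i_!c$ for some $c\in\underline\Omega^*(Z)$.
* **(Ω3)** For line bundles, $e(L\otimes L')\equiv e(L)+e(L')$ modulo $e(L)e(L')$.
* **(Ω4)** There is a formal group law $F_\Omega$ over $\underline\Omega^*(\operatorname{Spec}\mathbb Z)$ such that $e(L\otimes L')=F_\Omega(e(L),e(L'))$ on products of projective spaces over $\mathbb Z$.

We also use the basic properties of derived blowups [KR], and the following facts from [A1, Chapter 3].

* For a subbundle $E'\subset E$, the scheme $\mathbb P(E')\subset\mathbb P(E)$ is the vanishing locus of a section of $(E/E')(1)$.
* The blowup of the vanishing locus of a section of $E$ is regularly embedded in $\mathbb P(E)$.
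* If $P$ is smooth over $X$, an $X$-morphism $V\to P$ is quasi-smooth if and only if $V\to X$ is.
* A closed embedding is derived regular if its truncation is finitely presented and its shifted cotangent complex $\mathbb L[-1]$ is a vector bundle.

### 2.2 The category of correspondences

Let $\mathcal C(X)$ be the category of projective $X$-schemes with
$$\operatorname{Hom}(P,Q)=\underline\Omega(P\times_XQ\to P).$$
The composite of $\alpha:P\to Q$ and $\beta:Q\to R$ is $\mathrm{pr}_{PR*}(\mathrm{pr}_Q^*\beta\bullet\alpha)$. The category is additive, with direct sums given by disjoint unions.

Let $P\xleftarrow{a}V\xrightarrow{b}Q$ be a span of projective $X$-schemes with $a$ quasi-smooth, and let $c\in\underline\Omega^*(V)$. Put $[V,c]=(a,b)_*(c\bullet\theta(a))$. These elements generate $\operatorname{Hom}(P,Q)$, and the bivariant axioms give
$$[V',c']\circ[V,c]=[V\times_QV',cc'],\qquad [\tilde V,\tilde c]=[V,g_!\tilde c]\tag{2.1}$$
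for $g:\tilde V\to V$ projective and quasi-smooth.

The graph of an $X$-morphism $f$ is a correspondence $f_*$. If $f$ is quasi-smooth, the transposed graph is a correspondence $f^!$. A class $c\in\underline\Omega^*(P)$ defines the endomorphism $[P,c]$. On smooth projective $X$-schemes, transposition of spans is a contravariant involution.

A correspondence $\alpha$ acts covariantly on $\mathbb B(-\to Y)$ by $\gamma\mapsto\mathrm{pr}_{Q*}(\alpha\bullet\gamma)$. It acts contravariantly on $\mathbb B^\bullet$ by $\gamma\mapsto\mathrm{pr}_{P*}(\mathrm{pr}_Q^*\gamma\bullet\alpha)$. These are additive functors, so it suffices to prove our theorems in $\mathcal C(X)$.

**Definition 2.1.** A *split cover* is a projective quasi-smooth morphism $p:X'\to X$ such that $p_!\eta=1$ for some $\eta\in\underline\Omega^*(X')$.

Split covers are stable under composition and base change. By the projection formula, $p^*$ is injective.

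**Lemma 2.2.** *A morphism $\alpha$ of $\mathcal C(X)$ is invertible if its base change $\alpha'$ to a split cover is invertible.*

*Proof.* For $\beta:Q_{X'}\to P_{X'}$ define $\operatorname{tr}\beta=p_*\circ\beta\circ\eta\circ p^!:Q\to P$. On cycles, $\operatorname{tr}[V,c]=[V,c\eta]$. By (2.1),
$$\operatorname{tr}(\mathrm{Id})=\mathrm{Id},\qquad\operatorname{tr}(\beta\alpha')=\operatorname{tr}(\beta)\alpha,\qquad\operatorname{tr}(\alpha'\beta)=\alpha\operatorname{tr}(\beta).$$
Take $\beta=\alpha'^{-1}$. ∎

## 3. Divisorial covers

The goal of this section is to find, for every scheme, a split cover with an ample family of line bundles.

### 3.1 Divisorial schemes

An open subset of $X$ is *principal* if it is the nonvanishing locus $X_s$ of a section of a line bundle. A quasi-compact open $U\subset X$ is *polarized* if it is covered by affine opens $U_s$, where each $s$ is a section over $U$ of a line bundle defined on all of $X$. The scheme $X$ is *divisorial* if it is polarized as an open subset of itself.

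**Lemma 3.1.**

1. *If $X$ is covered by principal polarized opens, then $X$ is divisorial.*
2. *Preimages of polarized opens under closed embeddings and derived blowups are polarized.*
3. *Let $X$ be divisorial. Then the affine principal opens form a basis, and every vector bundle is a subbundle of a sum of line bundles. Moreover, every finite type quasi-coherent ideal $I\subset\mathcal O_{X_{\mathrm{cl}}}$ is the ideal of the truncated vanishing locus of a section of a vector bundle.*

*Proof.* Since $X$ is qcqs, global sections commute with filtered colimits of quasi-coherent sheaves. Hence, for $s\in\Gamma(X;L)$,
$$\Gamma(X_s;\mathcal F)\simeq\operatorname{colim}_k\Gamma(X;\mathcal F\otimes L^k).\tag{3.1}$$
So if $t$ is a section over $X_s$ of a line bundle $L'$ on $X$, then $(X_s)_t$ is the nonvanishing locus of a global section of some $L'\otimes L^k$. This proves (1). It also shows that the affine opens $U_s$ in the definition form a basis of $U$.

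Claim (2) is clear for closed embeddings. For a blowup with exceptional divisor $D$, take the $U_s$ so small that the center is cut out by functions. The standard affine charts over $U_s$ are nonvanishing loci of sections of $\mathcal O(-D)$. Apply the previous paragraph to the preimage of $U$.

For (3), use (3.1) to extend local generators of $E^\vee$, or of $I$, to twisted global sections. In the second case, (3.1) on $V(I)$ shows that the extensions vanish on $V(I)$ once $k$ is large. ∎

### 3.2 Construction of the centers

In the presence of an ample line bundle, every closed set with quasi-compact complement supports a derived regular embedding [KST, Lemma 2.6]. We need this when ampleness is known only on thickenings of the closed set. The argument includes a standard tensor nilpotence step (compare [T]).

**Lemma 3.2.** *Let $Z\subset|X|$ be closed with quasi-compact complement. Suppose that every closed derived subscheme with underlying set $Z$ is divisorial. Then $Z$ is the underlying set of a derived regular embedding of positive virtual codimension.*

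*Proof.* Choose a finite type ideal $I\subset\mathcal O_{X_{\mathrm{cl}}}$ with zero set $Z$, and an affine open cover $U_1,\dots,U_n$ with $n\ge1$. Let $C_i\subset U_i$ be the vanishing locus of finitely many generators of $I(U_i)$, and let $g_i:C_i\to X$ be the inclusion. Set
$$J=\tau_{\ge0}\operatorname{fib}\Big(\mathcal O_X\to\bigoplus_ig_{i*}\mathcal O_{C_i}\Big),\qquad\epsilon:J\to\mathcal O_X .$$
The map $\epsilon$ is an equivalence away from $Z$, and is null on each $C_i$ by adjunction.

Let $T_k$ be the affine $X$-scheme classifying null-homotopies of $\epsilon^{\otimes k}:J^{\otimes k}\to\mathcal O$. It is a closed subscheme with underlying set $Z$, and the ideal of its truncation is contained in $I^k$. Tensoring a null-homotopy with $\epsilon$ gives a map $T_n\to T:=T_{n+1}$. We make two observations.

*(a) If $S$ is affine over $X$ and $I$ vanishes on $S_{\mathrm{cl}}$, then $S\to X$ lifts to $T_n$.*

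Indeed, the affine scheme $S_i=S\times_XU_i$ maps to $C_i$, so $\epsilon$ is null on $S_i$. Thus $\epsilon|_S$ factors through the fiber $K_i$ of the map from $\mathcal O_S$ to the pushforward of $\mathcal O_{S_i}$. Since $K_i$ vanishes on $S_i$, we have $\bigotimes_iK_i=0$. Hence $\epsilon^{\otimes n}|_S$ is null.

*(b) If $\epsilon|_S$ is null, any two $X$-morphisms $S\to T_n$ become homotopic as $X$-morphisms to $T$.*

Indeed, the homotopy classes of $X$-morphisms $S\to T_k$ form a torsor under $\pi_1\operatorname{Map}(J^{\otimes k}|_S,\mathcal O_S)$. The transition map from $k=n$ to $k=n+1$ is equivariant along the homomorphism induced by $1\otimes\epsilon$, which is zero. So the transition map is constant.

By hypothesis $T$ is divisorial. Lemma 3.1 gives a vector bundle of positive rank on $T$ and a section $s$ whose vanishing locus $S$ has truncation $V(I)$. Let $a:S\to T$ be the inclusion, and choose $b:S\to T_n\to T$ using (a). Let
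$$C=S\times_{T\times_XT}T$$
be the equalizer of $a$ and $b$ over $X$. It is a closed subscheme of $X$ with underlying set $Z$. We claim that it is regularly embedded.

The claim is local near a point of $Z$. So we may restrict to an affine open of some $U_i$ on which the bundle is trivial, and lift the components of $s$ to functions $f_1,\dots,f_l$. These generate $I$ modulo $I^2$. By Nakayama's lemma they generate $I$ after shrinking.

Let $C'$ be their vanishing locus. Then $S=C'\times_XT$ and $a=\mathrm{pr}_2$. By (a) there is a map $b':C'\to T_n\to T$, and by (b) we have $b\simeq b'\circ\mathrm{pr}_1$. Hence $C$ is the graph of $b'$, that is, $C\simeq C'$. ∎

Call a morphism *admissible* if it is a finite composite of derived blowups whose centers are divisorial and of positive virtual codimension. By Lemma 3.1(2), a fiber product of admissible $X$-schemes is admissible.

**Proposition 3.3.** *Every scheme $X$ admits an admissible morphism $X'\to X$ with $X'$ divisorial.*

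*Proof.* We first prove the following by induction on $n$. If a closed set $Z$ with quasi-compact complement lies in a union of $n$ affine opens $U_1,\dots,U_n$, then the preimage of $X\setminus Z$ is principal in some admissible $X$-scheme.

For $n=0$ there is nothing to prove. In general, $Z_i=Z\setminus U_i$ lies in a union of $n-1$ affine opens. By induction, and by taking a fiber product, we find an admissible $X''\to X$ in which the preimages $O_i$ of all the sets $X\setminus Z_i$ are principal. The $O_i$ cover $X''$.

Let $T\subset X''$ be any closed subscheme whose underlying set is the preimage $Z''$ of $Z$. Then $T\cap O_i=T\times_XU_i$ is both principal and polarized in $T$. So $T$ is divisorial. By Lemma 3.2, $Z''$ supports a divisorial center of positive virtual codimension. Its blowup turns $Z''$ into the support of a virtual Cartier divisor, which completes the induction.

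Now apply this statement to the complements of the members of a finite affine cover of $X$, and take the fiber product of the resulting admissible schemes. It is covered by principal polarized opens. ∎

### 3.3 Nilpotence and the splitting principle

**Theorem 3.4.** *Let $X$ be a scheme.*

1. *Euler classes of line bundles on $X$ are nilpotent.*
2. *For every vector bundle $E$ of positive rank, $\pi:\mathbb P(E)\to X$ is a split cover.*
3. *Every derived blowup of $X$ in a center of positive virtual codimension is a split cover.*
4. *The scheme $X$ has a divisorial split cover.*

*Proof.* Suppose first that $X$ is divisorial. Cover it by principal opens $U_1,\dots,U_n$ trivializing $E$ and a given line bundle $L$. Let $\mathfrak a_i\subset\underline\Omega^*(X)$ be the ideal spanned by the cycles whose image misses $U_i$. Products of cycles are fiber products, so $\mathfrak a_1\cdots\mathfrak a_n=0$.

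Fix $i$. By (3.1) there is a line bundle $L'$ such that each of $L'$, $L\otimes L'$ and $E\otimes L'$ has a section that does not vanish on $U_i$. By (Ω1) and (Ω3), $e(L)\in\mathfrak a_i$. Hence $e(L)^n=0$.

The blowup of the vanishing locus of the third section is regularly embedded in $\mathbb P(E\otimes L')=\mathbb P(E)$. Its class therefore lies in the ideal $\operatorname{im}\pi_!$, and it is congruent to $1$ modulo $\mathfrak a_i$ by (Ω2). Multiplying the equations $\operatorname{im}\pi_!+\mathfrak a_i=(1)$ gives $\operatorname{im}\pi_!=(1)$. This proves (1) and (2) for divisorial schemes.

Next consider a blowup whose center $Z$ satisfies (2). The class $c$ in (Ω2) is then pushed forward from the exceptional divisor. So $i_!c$, and hence $1$, is pushed forward from the blowup. It follows that admissible morphisms are split covers, and Proposition 3.3 gives (4).

For general $X$, take a divisorial split cover $X'$. Claim (1) follows from the injectivity of pullback. Claim (2) follows because the split cover $\mathbb P(E)_{X'}\to X$ factors through the projective quasi-smooth morphism $\mathbb P(E)_{X'}\to\mathbb P(E)$. The previous paragraph now gives (3). ∎

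## 4. Projective bundle formula

In this section we prove Theorem A(1) by decomposing the diagonal. On a projective bundle we write $\zeta=e(\mathcal O(1))$.

**Lemma 4.1.** *The formula $e(L\otimes L')=F_\Omega(e(L),e(L'))$ holds on every scheme.*

*Proof.* Suppose that classes $\kappa(L)\in\underline\Omega^*(S)$ are given for all line bundles $L$ on all $X$-schemes $S$, compatibly with pullback. We claim that $\kappa=0$ if $\kappa(\mathcal O(1))$ vanishes on every $\mathbb P^N_X$.

Choose $N\geq1$ with $e(L^\vee)^N=0$, and consider $\pi:\mathbb P(L^\vee\oplus\mathcal O^N)\to S$. The section $\mathbb P(L^\vee)$ has class $\zeta^N$, and $\mathcal O(1)$ restricts to $L$ on it. The subscheme $\mathbb P^{N-1}_S$ has class $h=e(L^\vee(1))$, so $\kappa(\mathcal O(1))h=0$.

By (Ω3), $\zeta\equiv h$ modulo $e(L^\vee)$. Hence $h$ divides $\zeta^N$, and
$$\kappa(L)=\pi_!\big(\kappa(\mathcal O(1))\zeta^N\big)=0.$$
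Starting from (Ω4), apply the claim in each variable to the difference of the two sides of the formula. ∎

**Theorem 4.2.** *Let $E$ have rank $r\ge1$, and let $\pi:P=\mathbb P(E)\to X$. Then*
$$\phi=(\zeta^k\pi^!)_{k<r}:X^{\oplus r}\to P\qquad\text{and}\qquad\psi=(\pi_*\zeta^k)_{k<r}:P\to X^{\oplus r}$$
*are isomorphisms in $\mathcal C(X)$. In particular, Theorem A(1) holds.*

*Proof.* By Lemma 2.2 and Theorem 3.4(2), we may assume that $E$ has a full flag with graded pieces $L_1,\dots,L_r$, where $L_1\subset E$. Let $\mathfrak n$ be the nilpotent ideal generated by the $e(L_i)$, and put $h_i=e(L_i(1))$.

By Lemma 4.1, $h_i$ lies in the subalgebra $\Lambda=\underline\Omega^*(X)[\zeta]$, and $h_i\equiv\zeta$ modulo $\mathfrak n\Lambda$. By (Ω1),
$$h_1\cdots h_r=0,\qquad h_2\cdots h_r=[\mathbb P(L_1)\to P].$$
So, modulo $\mathfrak n$, we have $\pi_!\zeta^{r-1}\equiv1$ and $\pi_!\zeta^k\equiv0$ for $k\ge r$. The matrix $\psi\phi=(\pi_!\zeta^{k+l})$ is therefore invertible. Moreover $\zeta^r\in\mathfrak n\Lambda$, so $\Lambda$ is spanned by $1,\dots,\zeta^{r-1}$.

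For any vector bundle $Q$ on $X$, we have $e(Q(1))\in\Lambda$. To see this, pull back to the flag bundle of $Q$, apply Lemma 4.1, multiply by $\eta$, and push forward.

Apply this to the projective bundle $\mathrm{pr}_1:P\times_XP\to P$ and to $Q=E/\mathcal O(-1)$. The class $e(Q(1))$ is that of the diagonal, so
$$[\Delta]=\sum_{k<r}\mathrm{pr}_1^*a_k\cdot\mathrm{pr}_2^*\zeta^k$$
for some $a_k\in\underline\Omega^*(P)$. By (2.1), $\mathrm{Id}_P=\phi\circ(\pi_*a_k)_k$. Thus $\phi$ has both a left and a right inverse, and $\psi$ is invertible as well. ∎

**Corollary 4.3.** *Two objects of $\mathcal C(X)$ are isomorphic if they become isomorphic over a projective bundle $X'=\mathbb P(E)$, with $E$ of positive rank.*

*Proof.* Morphisms $P_{X'}\to Q_{X'}$ in $\mathcal C(X')$ are the same as morphisms $P_{X'}\to Q$ in $\mathcal C(X)$. By Theorem 4.2 over $P$, each has the form $\sum_k\zeta^k\alpha_k'$, where $\alpha_k'$ is the base change of some $\alpha_k:P\to Q$.

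The class $\zeta$ is central and nilpotent in $\mathcal C(X')$. So if the sum is invertible, then so is $\alpha_0'$. Lemma 2.2 shows that $\alpha_0$ is invertible. ∎

## 5. The Białynicki-Birula decomposition

Throughout this section $G=\mathbb G_m$, and $P$ is a smooth projective $X$-scheme with a linear $G$-action. We show that $P$ is isomorphic in $\mathcal C(X)$ to its fixed locus.

A high power of the equivariant ample line bundle pushes forward to a vector bundle, as can be checked over $X_{\mathrm{cl}}$. This gives an equivariant derived regular embedding
$$P\hookrightarrow A=\mathbb P(E),\qquad E=\bigoplus_wE_w,$$
where $t\in G$ acts on $E_w$ by $t^w$. Its normal bundle $N$ is a quotient of the tangent bundle of $A/X$.

For a point $x\in A$, let $m(x)\le M(x)$ be the least and greatest $w$ for which the $E_w$-component of $x$ is nonzero. The sets $\{m\ge w\}$ and $\{M\le w\}$ are closed. We identify affine $G$-schemes with graded derived rings [He].

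### 5.1 Lifting chains of orbits

**Definition 5.1.** Let $G$ act trivially on $S$. A *chain* over $S$ is a $G$-scheme $U\to S$ which, locally on $S$, is a union of invariant opens $U_1,\dots,U_l$ such that:

1. $(U_1\cup\dots\cup U_k)\cap U_{k+1}=U_k\cap U_{k+1}$;
2. the $U_k$ and the $U_k\cap U_{k+1}$ are affine over $S$, and the weight components of their coordinate algebras are vector bundles on $S$;
3. the difference map $\bigoplus_k\mathcal O(U_k)\to\bigoplus_k\mathcal O(U_k\cap U_{k+1})$ is surjective.

Chains are flat and stable under base change. Examples are $S$ itself and $\mathbb A^1_S$, with either the standard or the inverse action.

**Lemma 5.2.** *Let $U\to S$ be a chain over an $X$-scheme, and let $z:U\to A$ be an equivariant $X$-morphism. Let $S^P$ be the functor sending $S'\to S$ to the space of equivariant lifts of $z|_{U_{S'}}$ to $P$. Then $S^P\to S$ is a derived regular embedding.*

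*Proof.* We may assume that $S$ is affine and that the $U_k$ exist globally. Let $\operatorname{Spec}B$ be one of the $U_k$ or $U_k\cap U_{k+1}$, and let $\operatorname{Spec}C=\operatorname{Spec}B\times_AP$. The lifts on this open subset form the functor
$$R\longmapsto\operatorname{Map}^{\mathrm{gr}}_B(C,B\otimes_{\mathcal O(S)}R).$$
By condition 2 this accessible functor preserves limits, so it is represented by an affine scheme. By condition 1, $S^P$ is an iterated fiber product of these affine schemes.

For discrete $R$ the scheme $U_R$ is classical. A lift is then unique, and it exists exactly when the equations of $P$ vanish on $U_R$. On each $U_k$ there are finitely many homogeneous equations, and each is a section of a vector bundle on $S_{\mathrm{cl}}$. So $S^P\to S$ is a closed embedding with finitely presented truncation.

Given a lift over $R$ and a connective $R$-module $I$, its extensions to the split square-zero extension $R\oplus I$ form the space
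$$\operatorname{Map}^G(N^\vee[1],\mathcal O_{U_R}\otimes I)=\Omega^\infty(\mathcal N[-1]\otimes I),\qquad\mathcal N=\Gamma(U_R;N)^G.$$
By conditions 1 and 2, $\mathcal N$ is the fiber of a map of finite projective $R$-modules. Hence $\mathbb L_{S^P/S}=\mathcal N^\vee[1]$.

It remains to see that this map of modules is surjective. It suffices to prove $H^1(U_k;N)=0$ for every residue field $k$ of $R$, where $U_k$ now denotes the fiber over $k$. That fiber has cohomological dimension at most one by conditions 1 and 2, and $H^1(U_k;\mathcal O)=0$ by condition 3. Finally, $N$ is globally generated on it, being a quotient of the pullback of the tangent bundle of a projective space. ∎

Put $A_w=\mathbb P(E_w)$. Let $A_w^+\subset\mathbb P(E_{\ge w})$ and $A_w^-\subset\mathbb P(E_{\le w})$ be the open subschemes on which the $E_w$-component is nonzero.

The disjoint unions over $w$ of $A_w$, $A^+_w$ and $A_w^-$ classify equivariant maps to $A$ from the point, from $\mathbb A^1$, and from $\mathbb A^1$ with the inverse action, respectively. This holds because a graded line bundle over $R[u]$ is extended from a graded line bundle over $R$.

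Applying Lemma 5.2 to the universal maps gives the corresponding mapping schemes for $P$:
$$F_w=(A_w)^P,\qquad P_w^\pm=(A_w^\pm)^P.$$
Thus $F=\coprod_wF_w$ is the fixed locus $P^G$, and it is projective over $X$.

Evaluation at $0$ gives maps $P_w^\pm\to F_w$, which have the constant maps as sections. Evaluation at $1$ gives locally closed embeddings $P_w^+\to P$ and $P_w^-\to P$, with images $\{m=w\}$ and $\{M=w\}$.

Call a smooth invariant closed subscheme $P'\subset P$ *positive* if its normal bundle has only positive weights along its fixed locus $F'$. For example, $P$ itself is positive.

**Lemma 5.3.** *The schemes $F_w$ and $P^\pm_w$ are smooth over $X$. If $P'\subset P$ is positive, then $F'_w$ is open and closed in $F_w$, and*
$$F'_w\simeq P'^{-}_w\times_PP_w^+.$$

*Proof.* Let $\mathcal T$ be the tangent bundle of $P/X$. As in Lemma 5.2, the tangent complex of $F$ is $\mathcal T^G$, and that of $P_w^\pm$ at a map $f$ is $\Gamma(\mathbb A^1;f^*\mathcal T)^G$. These are vector bundles, so the schemes are smooth. Along $F_w$ the three tangent bundles are $\mathcal T^0$, $\mathcal T^{\ge0}$ and $\mathcal T^{\le0}$.

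Positivity says that $P'$ and $P$ have the same $\mathcal T^{\le0}$ along $F'$. So $F'_w\to F_w$ is an étale closed embedding.

The displayed fiber product has the same truncation as $F'_w$, because $A_w^-\cap A_w^+=A_w$. It is smooth, because $\mathcal T^{\le0}\oplus\mathcal T^{\ge0}\to\mathcal T$ is surjective. A morphism of smooth $X$-schemes that is an isomorphism on truncations is an equivalence. ∎

### 5.2 A toric family of broken orbits

We now construct a chain that joins a point $x$ to $tx$ and breaks as $t$ tends to $0$. Its fibers are allowed to be nonreduced; this is what permits its base to be a smooth scheme for arbitrary weights.

Let $w\in\frac12\mathbb Z$. A scheme with two maps $x,y$ to $A$ *has level $w$* if $M(y)\le w\le m(x)$ at all of its points. Its *main part* is then the open subscheme on which $M(y)=w=m(x)$.

**Proposition 5.4.** *Let $G$ act on $A=\mathbb P^n_{\mathbb Z}$ with weights $w_0,\dots,w_n$. There exist a smooth projective toric $\mathbb Z$-scheme $Q$, a morphism $t:Q\to\mathbb P^1$, a chain $U\to Q$ with two sections, and an equivariant morphism $z:U\to A$, with the following properties. Write $x,y:Q\to A$ for the restrictions of $z$ to the two sections.*

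1. *The fiber $t^{-1}(1)$ is $A$. Over it, $U=G\times A$, the map $z$ is the action, and both sections are the unit section.*
2. *The divisor $t^{-1}(0)$ is $\sum_wD_w+\sum_jn_jD'_j$, where $w$ runs through the distinct weights. Each $D_w$ has level $w$, and each $D'_j$ has a level in $\frac12+\mathbb Z$.*
3. *The main part of $D_w$ is $A_w^+\times_{A_w}A_w^-$. Over it, $U$ is the constant family $\{uv=0\}$, the map $z$ is the union of the two universal maps from $\mathbb A^1$, and the sections are $u=1$ and $v=1$.*

*All these data are equivariant for the diagonal torus $\mathbb G_m^{n+1}$, whose action commutes with $G$ and preserves $t$.*

*Proof.* **The base.** Identify the cocharacter space of $A$ with $\{\xi\in\mathbb R^{n+1}:\xi_0=0\}$. Put
$$g(\xi,\sigma)=\min_i(\xi_i+\sigma w_i).$$
For $\tau\in\mathbb R$, let $I_\tau$ be the closed interval with endpoints $0$ and $\tau$. For each integer $k$ between $w_{\min}$ and $w_{\max}$, put
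$$g_k(\xi,\tau)=\max_{\sigma\in I_\tau}\big(g(\xi,\sigma)-k\sigma\big).$$
These are rational piecewise linear functions, concave on each half-space $\pm\tau\ge0$. On either half-space, the two extreme values of $k$ give $g(\xi,0)$ and $g(\xi,\tau)-k\tau$.

For $c\gg0$, the function $\sum_kg_k-c|\tau|$ is concave. Its domains of linearity form a projective fan $\Sigma_0$ on whose cones $|\tau|$ and all the $g_k$ are linear. On $\{\tau=0\}$ it induces the fan of $A$.

For each $i$ consider the cone
$$K_i=\{\tau\ge0,\ g(\xi,0)=\xi_i,\ g(\xi,\tau)=\xi_i+\tau w_i\}.$$
It is a maximal common domain of linearity of the two extreme $g_k$ on $\{\tau\geq 0\}$. On it every $g_k=\xi_i+\tau\max(0,w_i-k)$ is linear. So $K_i$ is a cone of $\Sigma_0$. It is smooth, with coordinates
$$t,\qquad x_j/x_i\ \ (j\ne i,\ w_j\ge w_i),\qquad y_j/y_i\ \ (w_j<w_i),\tag{5.1}$$
where $y_j/y_i=t^{w_j-w_i}x_j/x_i$.

A projective fan has a smooth projective refinement containing all its smooth cones [CLS, Theorem 11.1.9]. Let $\Sigma$ be such a refinement of $\Sigma_0$, and let $Q$ be its toric scheme. The projection to $\tau$ defines $t$.

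**The chain.** The function $g(\xi,-)$ is concave with integer slopes. So the maximum defining $g_k$ is attained on an interval $[\ell_k,\ell_{k-1}]$, and these intervals subdivide $I_\tau$. The outer endpoints are those of $I_\tau$, and the others are $\ell_k=g_k-g_{k+1}$. Thus all the $\ell_k$ are linear on each cone $C\in\Sigma$.

The cones
$$C_k=\{(\xi,\tau,\sigma):(\xi,\tau)\in C,\ \ell_k\le\sigma\le\ell_{k-1}\}$$
and their faces form a fan. Let $U$ be its toric scheme. Let $u$ be the character corresponding to $\sigma$, and let $G$ act by scaling $u$.

On $C_k$ the function $g=g_k+k\sigma$ is linear. Hence $(\xi,\tau,\sigma)\mapsto(\xi_i+\sigma w_i)_i$ defines an equivariant morphism $z:U\to A$. The sections are given by $\sigma=0$ and $\sigma=\tau$.

Over the affine open of $Q$ defined by $C$, cover $U$ by the affine opens defined by the $C_k$. Condition 1 of Definition 5.1 holds since the $\ell_k$ are ordered. The intersection $C_k\cap C_{k+1}$ is the graph of $\ell_k$ over all of $C$.

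Consider a cone $\{\ell\le\sigma\le\ell'\}$ over $C$, where $\ell=\ell'$ is allowed. For $j\ge0$, a monomial $\chi^au^j$ is regular on its affine toric scheme exactly when $a(\rho)\ge\lceil-j\ell(\rho)\rceil$ for every primitive ray generator $\rho$ of $C$. For $j\le0$, replace $\ell$ by $\ell'$. The $\rho$ are part of a lattice basis, so each weight component is free of rank one. This is condition 2.

The same description shows that restriction to the lower boundary is bijective for $j\ge0$, and restriction to the upper boundary is bijective for $j\le0$. Condition 3 follows by solving successively along the chain.

**The properties.** The cones of $\Sigma$ in $\{\tau=0\}$ are those of $A$, and $\sigma=0$ over them. This gives (1).

Over $K_i$ the function $g$ is linear, so $U=\{uv=t\}$. There $z_j/z_i$ equals $u^{w_j-w_i}x_j/x_i$ if $w_j\ge w_i$, and $v^{w_i-w_j}y_j/y_i$ otherwise. By (5.1), the divisor $t=0$ in the union of the charts $K_i$ with $w_i=w$ is $A_w^+\times_{A_w}A_w^-$, and it carries the family described in (3). Let $D_w$ be its closure. It has multiplicity one and level $w$.

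For $w_j\le w_l$, the relation $x_jy_l=t^{w_l-w_j}x_ly_j$ holds on $\{t\ne\infty\}$. So $M(y)\le m(x)$ on $t^{-1}(0)$. If both equal $w$ at some point, the relations with $w_j=w_l=w$ show that $x_iy_i\ne0$ for some $i$ with $w_i=w$. The point then lies in the chart $K_i$. This proves (3).

It also shows that $M(y)<m(x)$ at the generic point of any other component of $t^{-1}(0)$. Having a given level is a closed condition, so (2) follows. The final assertion holds since the construction is toric. ∎

### 5.3 Decomposition of the diagonal

For a span from $P$ to $P$, we write $x$ for its source map and $y$ for its target map.

**Proposition 5.5.** *There are a split cover $X'\to X$, with class $\eta$, and a finite decomposition*
$$\mathrm{Id}_P=\sum_{w\in\frac12\mathbb Z}\delta_w$$
*in $\mathcal C(X)$ with the following properties. Each $\delta_w$ is a sum of correspondences $[V,c]$ with $V$ of level $w$. For $w\in\mathbb Z$ one has $\delta_w=[V_w,\eta]$, where $V_w$ is an $X'$-scheme with main part*
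$$(P_w^+\times_{F_w}P_w^-)\times_XX'.$$

*Proof.* Take a divisorial split cover $X'$. Over $X'$, embed each $E_w$ in a sum of line bundles of weight $w$. This changes neither the functions $m,M$ on $P_{X'}$ nor the mapping schemes.

The new ambient projective bundle is the twist of $\mathbb P^n$ by a $\mathbb G_m^{n+1}$-torsor. Twist all the data of Proposition 5.4 by the same torsor, keeping the notation, and put $V=Q^{P_{X'}}$.

By Lemma 5.2, $V$ is projective and quasi-smooth over $X$. The two sections of the chain give maps $x,y:V\to P$. They are quasi-smooth because $P$ is smooth over $X$.

By Proposition 5.4(1), the fiber of $t:V\to\mathbb P^1$ over $1$ is $P_{X'}$, mapped diagonally. So (Ω1) and (2.1) give
$$\mathrm{Id}_P=[V,\eta\cdot e(t^*\mathcal O(1))].$$

Write $e_w=e(\mathcal O(D_w))$ and $e'_j=e(\mathcal O(D'_j))$. By Proposition 5.4(2) and (Ω3),
$$e(t^*\mathcal O(1))=\sum_we_w+\sum_{w<w'}c_{ww'}e_we_{w'}+\sum_jc_je'_j$$
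for suitable classes $c_{ww'}$ and $c_j$.

The first sum contributes the correspondences $[V_w,\eta]$, where $V_w=V\times_QD_w$. The other terms are carried by the preimages of $D_w\cap D_{w'}$ and of $D_j'$, all of which have nonintegral levels.

Finally, $\{uv=0\}$ is the pushout of its two branches along the origin in affine derived schemes. A lift of $z$ on it therefore consists of lifts on the two branches, identified at the origin. Proposition 5.4(3) then gives the stated main part. ∎

**Theorem 5.6.** *The fixed locus $F$ is isomorphic to $P$ in $\mathcal C(X)$. Moreover, for every positive subscheme $\iota:P'\hookrightarrow P$, the morphism $\iota_*$ is a split monomorphism.*

*Proof.* For $w\in\mathbb Z$ define
$$\phi_w=[P_w^-\times_{P,x}V_w,\eta]:F_w\to P,\qquad\psi_w=[V_w\times_{y,P}P_w^+,\eta]:P\to F_w.$$
The two fiber products map to $V_w$ by quasi-smooth locally closed embeddings, whose images are the closed sets $x^{-1}(F_w)$ and $y^{-1}(F_w)$. So they are projective and quasi-smooth over $X$. Since $P$ and $F_w$ are smooth, these correspondences are defined. They assemble to morphisms $\phi:F\to P$ and $\psi:P\to F$.

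Let $\phi'_w$ be the analogous correspondences for a positive subscheme $P'$, using the same embedding in $A$. If $w'>w$, then $\psi_{w'}\iota_*\phi'_w=0$, because no point satisfies both $M\le w$ and $m\ge w'$.

For $w'=w$, the composite is carried by
$$P_w'^{-}\times_{P'}V_w'\times_PV_w\times_PP_w^+.$$
All three intermediate points satisfy $m=M=w$. We may therefore replace $V_w'$ and $V_w$ by their main parts. The factors $X'$ disappear by (2.1), since $\eta$ pushes forward to $1$. What remains is
$$(P_w'^{-}\times_{P'}P_w'^{+})\times_{F'_w}(P_w'^{-}\times_PP_w^+)\times_{F_w}(P_w^-\times_PP_w^+)\simeq F'_w,$$
by Lemma 5.3. So $\psi_w\iota_*\phi'_w$ is the inclusion $F'_w\to F_w$.

Consequently the composite of $\psi\iota_*\phi'$ with the projection $F\to F'$ is unitriangular, hence invertible. In particular $\iota_*\phi'$ is a split monomorphism. Taking $P'=P$ shows that $\phi$ is one too.

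We next show that the right ideal $\mathcal R=\phi\circ\operatorname{Hom}(P,F)$ of $\operatorname{End}(P)$ contains every $\delta_w$. For reasons of support,
$$\delta_{w'}\delta_w=0\quad(w'>w),\qquad\qquad\delta_w^2=0\quad(w\notin\mathbb Z).$$

For $w\in\mathbb Z$, the middle factor of $V_w\times_PV_w\times_PV_w$ may be replaced by its main part. After removing the factor $X'$ as before, we obtain
$$(V_w\times_PP_w^+)\times_{F_w}(P_w^-\times_PV_w).$$
Thus $\delta_w^3=\phi_w\psi_w$. In either case, $\delta_w^3\in\mathcal R$.

Suppose inductively that $\delta_{w'}\in\mathcal R$ for all $w'<w$. Then
$$\delta_w-\delta_w^2=\sum_{w'<w}\delta_{w'}\delta_w\in\mathcal R.$$
Hence $\delta_w\equiv\delta_w^2\equiv\delta_w^3\equiv0$ modulo $\mathcal R$.

It follows that $\mathrm{Id}_P\in\mathcal R$, so $\phi$ is an isomorphism. The same holds for $\phi'$, and therefore $\iota_*$ is a split monomorphism. ∎

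## 6. Bundles with smooth projective fiber

To prove Theorem A(2), we degenerate the torsor to one induced from the maximal torus. The following lemma shows that this does not change the associated bundle as an object of $\mathcal C(X)$.

**Lemma 6.1.** *Let $\mathcal P\to\mathbb P^1_X$ be smooth and projective, with a linear $G$-action lifting the standard action on $\mathbb P^1$. Then $\mathcal P_0\cong\mathcal P_\infty$ in $\mathcal C(X)$.*

*Proof.* The fiber $\mathcal P_0$ is positive in $\mathcal P$, and $\mathcal P_\infty$ is positive for the inverse action. By Theorem 5.6, $\iota_{0*}$ and $\iota_{\infty*}$ are split monomorphisms. Their transposes $\iota_0^!$ and $\iota_\infty^!$ are split epimorphisms. By (Ω1),
$$\iota_{0*}\iota_0^!=e(\mathcal O_{\mathbb P^1}(1))=\iota_{\infty*}\iota_\infty^!.$$
Thus each of the two monomorphisms factors through the other. ∎

*Proof of Theorem A(2).* Let $B\supset T$ be the standard Borel subgroup. The scheme $\mathcal H/B$ is a tower of projective bundles over $X$, since it parametrizes full flags, isotropic ones in the case of the symplectic factors. By Corollary 4.3, we may assume that $\mathcal H$ is induced from a $B$-torsor $\mathcal B$.

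Embed $W$ equivariantly in a projective bundle $\mathbb P(E)$. Choose a strictly dominant cocharacter $\lambda:G\to T$ taking distinct values on the finitely many $T$-weights of $E$. The fixed loci $W^T$ and $W^{\lambda}$ are smooth, by repeated use of Lemma 5.3. They have the same truncation, so they coincide.

The homomorphisms $c_t(b)=\lambda(t)b\lambda(t)^{-1}$ of $B$ extend over $t=0$, where $c_0$ is the projection to $T$. Over $\mathbb Z$, glue the trivial right $B$-torsors on $\mathbb A^1$ and $\mathbb P^1\setminus0$ by $(t,k)\mapsto(t,\lambda(t)^{-1}k)$. Let $(b,s)\in B\times G$ act on the two charts by
$$(t,k)\mapsto(st,\lambda(s)c_t(b)k)\qquad\text{and}\qquad(t,k)\mapsto(st,bk).$$
These actions agree on the overlap. We obtain a $(B\times G)$-equivariant right $B$-torsor $\mathcal K$ on $\mathbb P^1$.

The family $\mathcal P=\mathcal B\times^B\mathcal K\times^BW$ is smooth and projective over $\mathbb P^1_X$. Its $G$-action is linear: take the line bundle induced from $W$ and tensor it with a high power of $\mathcal O_{\mathbb P^1}(1)$.

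Its fiber at infinity is $W_{\mathcal H}$. Its fiber at zero is a twist of $W$ by a $T$-torsor, on which $G$ acts through $\lambda$. The fixed locus of that fiber is the twist of $W^T$, which is $W^T$ itself. Lemma 6.1 and Theorem 5.6 give
$$W_{\mathcal H}=\mathcal P_\infty\cong\mathcal P_0\cong\mathcal P_0^G=W^T.\qquad∎$$

**Remark 6.2.** By the Conner–Floyd theorem [A1, §5.3], there is a quotient $\mathbb B$ with $\mathbb B^\bullet=K^0$ on projective schemes over a field. It shows that two hypotheses of Theorem A(2) are needed.

* *Smoothness.* The complex cuspidal cubic is quasi-smooth, and has a linear $\mathbb G_m$-action whose fixed locus is two reduced points. However, its $K^0$ is $\mathbb Z^2\oplus\mathbb C$.
* *The group.* A real conic $C$ without real points is a twist of $\mathbb P^1$ by a $\mathrm{PGL}_2$-torsor. An invertible correspondence between $C$ and two points would make $K^0(C)\to K^0(C_{\mathbb C})$ bijective. But the class of $\mathcal O(1)$ is not in the image.

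## 7. Derived blowups

In this section we prove Theorem B. Denote the maps of the blowup square by
$$i:Z\to X,\qquad\pi:\tilde X\to X,\qquad j:D\to\tilde X,\qquad p:D=\mathbb P_Z(N)\to Z,$$
where $N$ is now the normal bundle of $Z$.

**Lemma 7.1.** *In $\mathcal C(X)$ one has $j^!j_*=e(\mathcal O_D(-1))$.*

*Proof.* Put $L=\mathcal O_D(-1)$. As a scheme over its first factor, $D\times_{\tilde X}D$ is the vanishing locus $V(0_L)$ of the zero section of $L$. The diagonal corresponds to the trivial null-homotopy.

Choose a section of $\mathcal O_{\mathbb P^1}(1)$ vanishing at infinity. It defines a map $L\boxtimes\mathcal O(-1)\to L\boxtimes\mathcal O$ on $D\times\mathbb P^1$, and hence a cobordism
$$V(0_{L\boxtimes\mathcal O(-1)})\to V(0_L)\times\mathbb P^1.$$
Over $0$ this is the identity of $V(0_L)$, which represents $j^!j_*$. Over $\infty$ it is the composite $V(0_L)\to D\to V(0_L)$, which represents $[D,e(L)]$. ∎

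**Lemma 7.2.** *There are correspondences $\beta:\tilde X\to D$ and $\kappa:Z\to D$ such that*
$$\pi^!\pi_*=\mathrm{Id}+j_*\beta,\qquad\pi^!i_*=j_*\kappa,$$
*and such that $p_*\kappa-\mathrm{Id}$ is nilpotent.*

*Proof.* Consider the deformation spaces
$$\mathcal M=\mathrm{Bl}_{\infty\times Z}(\mathbb P^1\times X),\qquad\mathcal M'=\mathrm{Bl}_{\infty\times D}(\mathbb P^1\times\tilde X).$$
Their exceptional divisors are $\mathcal E=\mathbb P_Z(N\oplus\mathcal O)$ and $\mathcal E'=\mathbb P_D(\mathcal O(-1)\oplus\mathcal O)$.

The divisor $\mathcal E'$ lies over $\infty\times Z$ in the sense of [KR]. The universal property of the blowup therefore gives $\rho:\mathcal M'\to\mathcal M$ with $\rho^{-1}\mathcal E=\mathcal E'$. The map $\mathcal E'\to\mathcal E$ is induced by $\mathcal O(-1)\subset N$, so it is the blowup of the zero section $s:Z\to\mathcal E$.

Locally on $X$, the whole diagram is a base change of the one for the origin in an affine space over $\mathbb Z$. There $\rho$ is the blowup of the strict transform $\mathbb P^1\times Z\subset\mathcal M$. So $\rho$ is quasi-smooth. Furthermore, $\mathcal M_\infty=\mathcal E+\tilde X$, the map $\rho$ is an equivalence near the second summand, and the preimage of that summand projects isomorphically to $\tilde X$.

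Now consider the cobordism
$$\mathcal M'\times_{\mathcal M}\mathcal M'\to\mathbb P^1\times(\tilde X\times_X\tilde X).$$
Its fiber over $0$ represents $\pi^!\pi_*$. Its fiber over $\infty$ is the sum of the diagonal $\tilde X$ and $\mathcal E'\times_{\mathcal E}\mathcal E'$. The target map of the latter factors through $D$, and so does that of the correction term in the double point relation. This gives $\beta$.

Next consider the cobordism
$$(\mathbb P^1\times Z)\times_{\mathcal M}\mathcal M'\to\mathbb P^1\times(Z\times_X\tilde X).$$
It shows that $\pi^!i_*=j_*\kappa$, where $\kappa$ is the span $Z\leftarrow Z\times_{\mathcal E}\mathcal E'\to D$.

The endomorphism $p_*\kappa$ is multiplication by $s^*[\mathcal E'\to\mathcal E]$. By (Ω2), this class is $1-s^*s_!c$ for some $c\in\underline\Omega^*(Z)$. Since $s$ is a section of $\mathcal E\to Z$ cut out by a section of $N(1)$, we have $s^*s_!c=e(N)c$. This is nilpotent by Theorem 3.4, as one sees on the flag bundle of $N$. ∎

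*Proof of Theorem B.* It suffices to show that
$$0\to D\xrightarrow{(p_*,j_*)}Z\oplus\tilde X\xrightarrow{i_*-\pi_*}X\to0$$
is split exact in $\mathcal C(X)$. By the Yoneda lemma, it is enough to check exactness after applying $\operatorname{Hom}(R,-)$ for each object $R$. Surjectivity on the right follows from Theorem 3.4(3).

Suppose that $p_*d=0$ and $j_*d=0$. By Lemma 7.1, $e(\mathcal O(-1))d=0$. By (Ω3), $e(\mathcal O(-1))$ divides $\zeta$. Hence $p_*\zeta^kd=0$ for all $k\ge0$, and $d=0$ by Theorem 4.2.

Finally, suppose that $i_*z=\pi_*b$. By Lemma 7.2, $b=j_*(\kappa z-\beta b)$. Subtracting the image of $\kappa z-\beta b$, we may assume that $b=0$ and $i_*z=0$.

The unipotent endomorphism $\nu=p_*\kappa$ preserves the kernel of $i_*$, because $i_*\nu=\pi_*\pi^!i_*$. So does $\nu^{-1}$, which is an integral polynomial in $\nu$. Then $d=\kappa\nu^{-1}z$ satisfies
$$p_*d=z,\qquad j_*d=\pi^!i_*\nu^{-1}z=0.\qquad∎$$

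## 8. Open problems

The projective bundle formula now holds for every morphism on which $\underline\Omega$ is defined. Two questions about general fibers are not settled here.

1. *Cellular schemes.* Does Theorem 5.6 extend to smooth projective $X$-schemes that are stratified by affine bundles over smooth projective $X$-schemes, but carry no torus action?
2. *A fiberwise criterion.* Is a correspondence between smooth projective $X$-schemes invertible as soon as it is invertible over every residue field of $X$?

## References

* [A1] T. Annala, *Derived algebraic cobordism*, PhD thesis, University of British Columbia, 2022. arXiv:2203.12096.
* [A2] T. Annala, *Chern classes in precobordism theories*, J. Eur. Math. Soc. 25 (2023).
* [A3] T. Annala, *Base independent algebraic cobordism*, arXiv:2012.08814.
* [AHI] T. Annala, M. Hoyois, R. Iwasa, *Algebraic cobordism and a Conner–Floyd isomorphism for algebraic K-theory*, arXiv:2303.02051.
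* [AY] T. Annala, S. Yokura, *Bivariant algebraic cobordism with bundles*, arXiv:1911.12484.
* [BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).
* [Bri] M. Brion, *The behaviour at infinity of the Bruhat decomposition*, Comment. Math. Helv. 73 (1998).
* [Bro] P. Brosnan, *On motivic decompositions arising from the method of Białynicki-Birula*, Invent. Math. 161 (2005).
* [CLS] D. Cox, J. Little, H. Schenck, *Toric varieties*, Amer. Math. Soc., 2011.
* [D] V. Drinfeld, *On algebraic spaces with an action of $\mathbb G_m$*, arXiv:1308.2604.
* [He] J. Hekking, *Graded algebras, projective spectra and blow-ups in derived algebraic geometry*, preprint, 2021.
* [HL] F. R. Harvey, H. B. Lawson, *Finite volume flows and Morse theory*, Ann. of Math. 153 (2001).
* [Ka] N. Karpenko, *Cohomology of relative cellular spaces and of isotropic flag varieties*, St. Petersburg Math. J. 12 (2001).
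* [Kh] A. Khan, *Algebraic K-theory of quasi-smooth blow-ups and cdh descent*, Ann. H. Lebesgue 3 (2020).
* [KR] A. Khan, D. Rydh, *Virtual Cartier divisors and blow-ups*, arXiv:1802.05702.
* [KST] S. Kelly, S. Saito, G. Tamme, *On pro-cdh descent on derived schemes*, arXiv:2407.04378.
* [KSZ] M. Kapranov, B. Sturmfels, A. Zelevinsky, *Quotients of toric varieties*, Math. Ann. 290 (1991).
* [NZ] A. Nenashev, K. Zainoulline, *Oriented cohomology and motivic decompositions of relative cellular spaces*, arXiv:math/0407082.
* [T] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
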